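\documentclass[12pt]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb, enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}

\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Disjoint members of unavoidable families]{Corr\'adi--Hajnal and Dirac--Erd\H{o}s type bounds for every unavoidable family}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A family $\F$ of graphs is \emph{unavoidable} if every graph of sufficiently large minimum degree contains a member of $\F$. Let $K_{\tau,\sigma}$ contain a member of $\F$, where first $\tau$ and then $\sigma$ is as small as possible. We prove that for large $k$, every graph with at least $(\tau+\sigma+o(1))k$ vertices and minimum degree at least $\tau k+\rho-1$ contains $k$ disjoint members of $\F$, where $\rho\le\sigma$ is an explicit constant. The degree bound is optimal up to an additive constant for every $\F$. It is exact for cycles with lengths in a given set, for cycles with many chords, for subdivisions of complete graphs, and for graphs of minimum degree at least $r$. In particular, for large $k$ every graph with at least $(2r+o(1))k$ vertices and minimum degree at least $rk$ splits into $k$ parts of minimum degree at least $r$.

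We also allow many vertices of low degree, and extend the sharp Dirac--Erd\H{o}s type theorem of Kierstead, Kostochka and McConvey, for large $k$, from cycles to subdivisions of $K_t$. Finally, we show that complete multipartite graphs are asymptotically extremal for every unavoidable family and every order.
\end{abstract}

\maketitle

{\small Mathematics Subject Classification: 05C35, 05C70, 05C38, 05C83.}

{\small Keywords: Disjoint Cycles, Minimum Degree, Subdivisions, Vertex Partitions.}

\section{Introduction}\label{sec:intro}

We write $|G|$, $\|G\|$ and $\delta(G)$ for the order, size and minimum degree of a graph $G$, and \emph{disjoint} always means vertex-disjoint. Given an integer $d$, let $h_d(G)$ count the vertices of degree at least $d$, and let $\ell_d(G)$ count those of degree at most $d-2$. Our starting point is the theorem of Corr\'adi and Hajnal.

\begin{thm}\cite{CH}\label{thm:CH}
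Every graph $G$ with $|G|\ge 3k$ and $\delta(G)\ge 2k$ has $k$ disjoint cycles.
\end{thm}

Dirac and Erd\H{o}s~\cite{DE} found that vertices of small degree can be tolerated if they are outnumbered: for $k\ge3$ it is enough that $h_{2k}(G)-\ell_{2k}(G)\ge k^2+2k-4$. Kierstead, Kostochka and McConvey lowered the required difference to $3k$ in~\cite{KKM1}, and then obtained the optimal difference for large graphs.

\begin{thm}\cite{KKM2}\label{thm:KKM}
For $k\ge 2$, every graph $G$ with $|G|\ge 19k$ and $h_{2k}(G)-\ell_{2k}(G)\ge 2k$ has $k$ disjoint cycles.
\end{thm}

They asked whether $19k$ can be replaced by $4k+1$, and this was recently confirmed in~\cite{new}.

Cycles are only the simplest subgraphs forced by minimum degree. Analogues of Theorem~\ref{thm:CH} have been studied, one family at a time, for chorded cycles~\cite{Fi}, cycles with many chords~\cite{GHM}, even cycles~\cite{CFKS} and long cycles~\cite{Wa}; see the survey~\cite{CY}. Verstra\"ete~\cite{Ve} considered disjoint subdivisions in graphs of very large order, and Thomason~\cite{Th} determined the average degree that forces many disjoint complete minors. Here we treat all such families together.

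Let $\F$ be a family of graphs, each with at least one edge. A \emph{member} in a graph $G$ is a subgraph of $G$ isomorphic to a graph in $\F$. The family is \emph{unavoidable} if every graph of sufficiently large minimum degree contains a member. These are exactly the families for which the following question has an answer that does not grow with the order of the graph.

\begin{question}\label{q}
What minimum degree forces $k$ disjoint members of $\F$? How many vertices are needed, and how many of them may have low degree?
\end{question}

Our answer uses three parameters of an unavoidable family $\F$.
\begin{itemize}
\item $\tau$ is the least integer such that $K_{\tau,N}$ contains a member for some $N$.
\item $\sigma$ is the least integer such that $K_{\tau,\sigma}$ contains a member.
\item $\rho$ is the least positive integer such that $\overline{K_{\tau-1}}\vee NK_{1,\rho}$ contains a member for some $N$.
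\end{itemize}
Clearly $1\le\tau\le\sigma$ and $1\le\rho\le\sigma$.

\begin{thm}\label{thm:min}
For every unavoidable family $\F$ and every $\eps>0$ there is $k_0$ such that the following holds for $k\ge k_0$. If
\[
|G|\ge(\tau+\sigma+\eps)k\qquad\text{and}\qquad \delta(G)\ge\tau k+\rho-1,
\]
then $G$ contains $k$ disjoint members of $\F$.
\end{thm}

A member in a complete bipartite graph has at least $\tau$ vertices on each side. So $K_{\tau k-1,m}$ shows that minimum degree $\tau k-1$ never suffices. If $\rho\ge2$, then $\overline{K_{\tau k-1}}\vee mK_2$ shows that $\tau k$ does not suffice either. Thus the degree bound is exact whenever $\rho\le2$.

If $\sigma>\tau$, then the coefficient $\tau+\sigma$ is also optimal. Indeed, among $k$ disjoint members in $K_{\tau k+\rho-1,m}$, at least $k-\rho+1$ have exactly $\tau$ vertices on the first side, and this forces $m\ge\sigma(k-\rho+1)$.

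The first application is to vertex partitions. By a theorem of Stiebitz~\cite{St}, minimum degree $rk+k-1$ gives a partition into $k$ parts of minimum degree at least $r$. Complete graphs show that this is sharp. For two parts, Ban and Linial~\cite{BL} conjectured that degree $2r$ suffices in regular graphs with at least $4r$ vertices. Thomassen~\cite{To} conjectured a version of Stiebitz's theorem for connectivity, which would split every $(rk+k-1)$-connected graph into $k$ parts that are $r$-connected. For many parts we obtain the following.

\begin{cor}\label{cor:part}
Let $r\ge2$ and $\eps>0$, let $k$ be sufficiently large, and let $|G|\ge(2r+\eps)k$.
\begin{enumerate}[(a)]
\item If $\delta(G)\ge rk$, then $V(G)$ can be partitioned into $k$ sets, each inducing a graph of minimum degree at least $r$.
\item If $G$ is $(rk+r-1)$-connected, then $V(G)$ can be partitioned into $k$ sets, each inducing an $r$-connected graph.
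\end{enumerate}
\end{cor}

The graph $K_{rk-1,m}$ shows that the bound in (a) is exact, and that the bound in (b) is within $r-1$ of optimal.

The second application is to cycles. Call a set $L$ of integers \emph{unavoidable} if the cycles with lengths in $L$ form an unavoidable family. Examples are all integers above a given bound, any residue class that contains an even number (see~\cite{LM}), and the powers of two~\cite{LM}.

\begin{cor}\label{cor:cyc}
Fix $\eps>0$, an unavoidable set $L\subseteq\{3,4,\dots\}$ and an integer $c\ge1$, and let $k$ be sufficiently large.
\begin{enumerate}[(a)]
\item Let $2q$ be the least even element of $L$. The least minimum degree that forces $k$ disjoint cycles with lengths in $L$ in all graphs of order at least $(2q+\eps)k$ is $2k+1$ if $\min L=4$, and is $qk$ otherwise.
\item Let $q=1+\lceil\sqrt{c+1}\,\rceil$. The least minimum degree that forces $k$ disjoint cycles, each with at least $c$ chords, in all graphs of order at least $(2q+\eps)k$ is $qk$.
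\end{enumerate}
\end{cor}

We derive Theorem~\ref{thm:min} from a stronger statement of Dirac--Erd\H{o}s type.

\begin{thm}\label{thm:DE}
For every unavoidable family $\F$ and every $\eps>0$ there are $C$ and $k_0$ such that the following holds for $k\ge k_0$ and $d=\tau k+\rho-1$. If
\[
|G|-\ell_d(G)\ge(\tau+\sigma+\eps)k\qquad\text{and}\qquad h_d(G)-\sigma\,\ell_d(G)\ge d+C,
\]
then $G$ contains $k$ disjoint members of $\F$.
\end{thm}

In general the coefficient of $\ell_d(G)$ in the second condition cannot be less than $\sigma-1$. To see this, let $\F$ consist of the graphs of minimum degree at least $r$, so that $\tau=\sigma=r$ and $\rho=1$. Take $K_{rk-1,(r-1)m}$ with $m$ large, and add $m$ vertices of degree $r-1$ whose neighborhoods partition the second side.

For subdivisions of complete graphs, however, the condition of Theorem~\ref{thm:KKM} carries over exactly. Cycles are the case $t=3$.

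\begin{thm}\label{thm:TK}
For every $t\ge3$ and $\eps>0$ there is $k_0$ such that the following holds for $k\ge k_0$ and $d=(t-1)k$. If
\[
|G|\ge(t^2-4t+9+\eps)k\qquad\text{and}\qquad h_d(G)-\ell_d(G)\ge d,
\]
then $G$ contains $k$ disjoint subdivisions of $K_t$.
\end{thm}

The difference $d$ is best possible because of $K_{d-1,m}$. For $t\ge5$ so is the coefficient $t^2-4t+9$: take $K_{d,m}$ together with $m$ isolated vertices, where $m=\bigl(2+\binom{t-2}2\bigr)k-1$.

Our last result removes the restriction on the order, at the price of an error term. Let $\nu(G)$ be the maximum number of disjoint members of $\F$ in $G$. For $n>d\ge1$, let $K(n,d)$ be the complete multipartite graph of order $n$ whose parts have $n-d$ vertices each, except that the last may be smaller. Its minimum degree is $d$.

\begin{thm}\label{thm:all}
For every unavoidable family $\F$ and every $\eps>0$ there is $d_0$ such that every graph $G$ with $\delta(G)\ge d\ge d_0$ satisfies $\nu(G)\ge(1-\eps)\,\nu(K(|G|,d))$.
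\end{thm}

For a single graph in place of $\F$, and $d$ linear in $|G|$, this is essentially the tiling theorem of Koml\'os~\cite{Ko}. In that range we use the linear programming approach to his theorem, as in Hladk\'y, Hu and Piguet~\cite{HHP}.

We do not settle Question~\ref{q} for small $k$. Some lower bound on $k$ is necessary, since a single subdivision of $K_t$ already requires minimum degree of order $t^2$. But our $k_0$ comes from the Regularity Lemma and is very large. We also do not determine the exact additive constant when $\rho\ge3$.

Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:pre} we compute the parameters of the families above and prove a stability lemma: if $\nu(G)<k$, then nearly all vertices of large degree send nearly $\tau k$ edges to a single set of about $\tau k$ vertices. Section~\ref{sec:proof} turns this into Theorems~\ref{thm:DE} and~\ref{thm:TK}. The remaining results are deduced in Section~\ref{sec:rest}.

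\section{Notation}\label{sec:notation}

The degree of a vertex $v$ in $G$ is $d_G(v)$. We say that $v$ \emph{misses} $u$ if $uv$ is not an edge. The complement of $G$ is $\overline G$, the union of $N$ disjoint copies of $G$ is $NG$, and $G\vee G'$ is obtained from disjoint copies of $G$ and $G'$ by adding all edges between them. If $w$ is a weight function on vertices, then $w(S)=\sum_{v\in S}w(v)$, and the weight of a subgraph is the weight of its vertex set.

When $G$ and $d$ are understood, a vertex is \emph{high} if its degree in $G$ is at least $d$, and \emph{low} if its degree in $G$ is at most $d-2$. We then write $H$ for the set of high vertices, $h=h_d(G)$ and $\ell=\ell_d(G)$.

From now on $\F$ is an unavoidable family, all constants may depend on $\F$, and $\omega=\tau+\sigma$. We fix a positive integer $D$ such that every graph of minimum degree at least $D$ contains a member. Repeatedly deleting vertices of degree less than $D$ shows that
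\begin{equation}\label{eq:D}
\text{every graph $G$ with $\|G\|\ge D|G|>0$ contains a member.}
\end{equation}

\section{Preliminaries}\label{sec:pre}

The families in the next lemma are all unavoidable. For (b) and (e) this is due to Mader~\cite{Ma1,Ma2}, and for (d) it follows by considering an end of a longest path.

\begin{lem}\label{lem:par}
The parameters $\tau,\sigma,\rho$ are as follows.
\begin{enumerate}[(a)]
\item Graphs of minimum degree at least $r$: $\tau=\sigma=r$ and $\rho=1$.
\item $r$-connected graphs, $r\ge2$: $\tau=\sigma=r$ and $\rho\le r$.
\item Cycles with lengths in an unavoidable set $L\subseteq\{3,4,\dots\}$ with least even element $2q$: $\tau=\sigma=q$, with $\rho=2$ if $\min L=4$ and $\rho=1$ otherwise.
\item Cycles together with at least $c\ge1$ chords: $\tau=\sigma=1+\lceil\sqrt{c+1}\,\rceil$ and $\rho=1$.
\item Subdivisions of $K_t$, $t\ge3$: $\tau=t-1$, $\sigma=2+\binom{t-2}2$ and $\rho=1$.
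\end{enumerate}
\end{lem}

\begin{proof}
The values of $\tau$ and $\sigma$ in (a)--(c) are clear, and always $\rho\le\sigma$. For (a), the graph $\overline{K_{r-1}}\vee rK_2$ has minimum degree at least $r$. For (c), when $N$ is large the cycle lengths in $\overline{K_{q-1}}\vee NK_2$ are $3,\dots,3q-3$. One of these is in $L$ unless $q=2$ and $3\notin L$.

For (d), the largest number of chords of a cycle in $K_{s,N}$, where $N\ge s\ge2$, is $s(s-2)$. This gives $\tau$ and $\sigma$. A hamiltonian cycle of $\overline{K_{\tau-1}}\vee(\tau-1)K_2$ has $2(\tau-1)(\tau-2)\ge\tau(\tau-2)\ge c$ chords, so $\rho=1$.

For (e), the graph $K_{s,N}$ contains a subdivision of $K_t$ with exactly $i$ branch vertices on the second side if and only if $s\ge t-i+\binom i2$ and $N\ge i+\binom{t-i}2$. The first bound is at least $t-1$, with equality just for $i\in\{1,2\}$, and $i=2$ gives the better second bound. Finally, $\overline{K_{t-2}}\vee NK_2$ with $N$ large contains a subdivision whose branch vertices are those of $\overline{K_{t-2}}$ and of one $K_2$.
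\end{proof}

The next lemma is the key to sparse graphs. It finds $k$ disjoint members from degrees much smaller than $k$, provided the edges are not concentrated on few vertices. We use the standard device of sampling a small random set and looking at the vertices with several neighbors in it.

\begin{lem}\label{lem:spread}
For every $\gamma\in(0,1)$ there are $\eta>0$ and $k_1$ such that the following holds. Let $k\ge k_1$, $a=\lceil\gamma k/2\rceil$ and $n=|G|\ge k/\eta$. Let $W$ be a set of at least $\gamma n$ vertices of $G$, and for each $u\in W$ let $P(u)$ be a set of $a$ neighbors of $u$. If no vertex lies in more than $\eta n$ of the sets $P(u)$, then $\nu(G)\ge k$.
\end{lem}

\begin{proof}
Put $\theta=\gamma^2/32$ and $p=\theta/(12a)$. As $a\to\infty$, the binomial distribution with parameters $\lceil a/2\rceil$ and $p$ tends to the Poisson distribution with mean $\theta/24$. So there is $q>0$, depending only on $\gamma$ and $D$, such that for large $a$ this binomial variable is at least $2D$ with probability at least $q$. Let $\eta=q\theta/100$, and let $k_1$ be large.

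Give each vertex $v$ the weight $w(v)=a+|\{u\in W:v\in P(u)\}|$. Then $a\le w(v)\le2\eta n$ and $w(V(G))\le2an$. Since the sets $P(u)$ have total size $a|W|$, at least half of the vertices of $W$ have weight at most $3a$.

We choose $k$ disjoint members one at a time, each of weight at most $\theta n$. Suppose fewer than $k$ have been chosen, and let $S$ be the set of their vertices. Then $w(S)\le k\theta n\le\gamma an/16$. Hence $|S|\le\gamma n/16$, and at most $\gamma n/8$ vertices $u\in W$ have $|P(u)\cap S|>a/2$. So there is a set $W_1\subseteq W\sm S$ of at least $\gamma n/4$ vertices, each of weight at most $3a$ and of degree at least $a/2$ in $G-S$.

Let $Z$ contain each vertex of $G-S$ independently with probability $p$. The mean of $w(Z)$ is at most $\theta n/6$, and its variance is at most $2\eta n\cdot\theta n/6$. By Chebyshev's inequality,
\[
\Pr\bigl(w(Z)>\theta n/4\bigr)\le48\eta/\theta<q/2.
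\]
Let $W_2$ be the set of vertices of $W_1$ with at least $2D$ neighbors in $Z$. Its expected size is at least $q|W_1|$, so $|W_2|\ge q|W_1|/2$ with probability at least $q/2$. We may therefore fix $Z$ with $w(Z)\le\theta n/4$ and $|W_2|\ge q\gamma n/8$.

Now $Z\ne\emptyset$, and since $a$ is large, $|Z|\le\theta n/(4a)\le|W_2|/2$. Choose $Z'\subseteq W_2\sm Z$ with $|Z'|=|Z|$. The graph $G[Z\cup Z']$ has at least $2D|Z'|=D|Z\cup Z'|$ edges, so by~\eqref{eq:D} it contains a member. This member avoids $S$, and its weight is at most $w(Z)+3a|Z|\le4w(Z)\le\theta n$.
\end{proof}

For dense graphs we use Szemer\'edi's Regularity Lemma. The following statement combines its degree form with the Slicing Lemma and the Key Lemma; see Koml\'os and Simonovits~\cite{KS}.

\begin{thm}\cite{KS}\label{thm:reg}
For every $\beta\in(0,1)$ there are $q_0$ and $n_0$ such that every graph $G$ of order $n\ge n_0$ has a spanning subgraph $G'$ and a vertex partition $V_0,V_1,\dots,V_q$ with the following properties.
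\begin{enumerate}[(i)]
\item $q\le q_0$, $|V_0|\le\beta n/3$, and $V_1,\dots,V_q$ are independent in $G'$ and have the same size $m$.
\item $d_{G'}(v)\ge d_G(v)-\beta n$ for every vertex $v$.
\item Let $I\subseteq\{1,\dots,q\}$ be such that $G'$ has an edge between $V_i$ and $V_j$ for all distinct $i,j\in I$. For $i\in I$, let $W_i\subseteq V_i$ have at least $\beta m/3$ vertices, and let $b_i$ be a positive integer, where $\sum b_i\le1/\beta$. Then $G'$ contains a complete multipartite graph whose $i$th part consists of $b_i$ vertices of $W_i$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:weights}
For every $\beta\in(0,1)$, every graph $G$ of sufficiently large order $n$ has a spanning subgraph $G'$ and a weight function $y:V(G)\to[0,1]$ such that
\begin{enumerate}[(a)]
\item $d_{G'}(v)\ge d_G(v)-\beta n$ for every vertex $v$;
\item $y(V(G))\le\nu(G)+\beta n$; and
\item if $u_1,\dots,u_p$ form a clique in $G'$, and $b_1,\dots,b_p$ are positive integers with sum at most $1/\beta$ such that $K_{b_1,\dots,b_p}$ contains a member, then $\sum b_iy(u_i)\ge1$.
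\end{enumerate}
\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:reg}, which gives (a). A \emph{pattern} is a vector $b=(b_1,\dots,b_q)$ of nonnegative integers with sum at most $1/\beta$, whose support is a set $I$ as in (iii), and for which the complete multipartite graph with parts of sizes $b_i$ contains a member. The number of patterns is bounded in terms of $\beta$.

Let $\nu^*$ be the maximum of $\sum_bx_b$ over nonnegative reals $x_b$ such that $\sum_bx_bb_i\le m$ for all $i$. Then $\nu^*\le n$. By (iii) we can greedily embed $\lfloor(1-\beta/3)x_b\rfloor$ complete multipartite graphs for each pattern $b$, all disjoint, since at least $\beta m/3$ vertices of each $V_i$ stay unused. Thus $\nu^*\le\nu(G)+2\beta n/3$ for large $n$.

By linear programming duality there are $y_1,\dots,y_q\in[0,1]$ with $m\sum y_i=\nu^*$ and $\sum b_iy_i\ge1$ for every pattern $b$. Give weight $y_i$ to the vertices of $V_i$ for $i\ge1$, and weight $1$ to those of $V_0$. Then (b) and (c) hold.
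\end{proof}

We can now prove the stability lemma.

\begin{lem}\label{lem:stab}
Let $\eps,\gamma\in(0,1)$, and let $k$ be sufficiently large. Let $G$ be a graph of order $n$ with $\nu(G)<k$, and let $U$ be a set of at least $(\omega+\eps)k$ vertices, each of degree at least $\tau k-1$. Then there is a set $X_0$ of at most $(\tau+\gamma)k$ vertices such that all but at most $\gamma n$ vertices of $U\sm X_0$ have at least $(\tau-\gamma)k$ neighbors in $X_0$.
\end{lem}

\begin{proof}
Take $\eta$ from Lemma~\ref{lem:spread}, and put $b=\lceil2\tau/\eta\rceil$ and $\Lambda=2^{b+1}\omega/\eta$.

\medskip
\noindent\emph{Case 1:} $n\ge\Lambda k$. Let $X_0$ be the set of vertices of degree more than $\eta n$. Consider any $b$ vertices of $X_0$. Their degree sum exceeds $b\eta n$, and the vertices adjacent to fewer than $\tau$ of them contribute at most $\tau n\le b\eta n/2$ to this sum. So at least $\eta n/2$ vertices are adjacent to $\tau$ or more of them. Hence some $\tau$ of the $b$ vertices have at least $\eta n/2^{b+1}\ge\omega k$ common neighbors.

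If $|X_0|\ge\tau k+b$, then $X_0$ contains $k$ disjoint $\tau$-sets with this property. They extend greedily to $k$ disjoint copies of $K_{\tau,\sigma}$, contrary to $\nu(G)<k$. Thus $|X_0|\le(\tau+\gamma)k$.

Let $W$ be the set of vertices of $U$ with fewer than $(\tau-\gamma)k$ neighbors in $X_0$. Each $u\in W$ has a set $P(u)$ of $\lceil\gamma k/2\rceil$ neighbors outside $X_0$. By the definition of $X_0$, no vertex lies in more than $\eta n$ of these sets. So Lemma~\ref{lem:spread} gives $|W|<\gamma n$.

\medskip
\noindent\emph{Case 2:} $n<\Lambda k$. Apply Lemma~\ref{lem:weights} with $\beta=\eps\gamma/(6\omega^2\Lambda)$. By (c),
\begin{equation}\label{eq:edge}
\tau y(v)+\sigma y(u)\ge1\quad\text{whenever $uv\in E(G')$.}
\end{equation}
Let $u_0$ be a vertex of least weight in $U$, and put $y_0=y(u_0)$. By (a), we can choose a set $X_0$ of $\lceil\tau k-2\beta n\rceil$ neighbors of $u_0$ in $G'$. By~\eqref{eq:edge},
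\[
y(X_0)\ge|X_0|\,\frac{1-\sigma y_0}{\tau}\ge k-2\beta n-\sigma ky_0.
\]
Since $|U\sm X_0|\ge(\sigma+\eps)k$, it follows from (b) that
\[
(\sigma+\eps)ky_0\le y(V(G)\sm X_0)\le3\beta n+\sigma ky_0.
\]
So $ky_0\le3\beta n/\eps$, and in turn $y(V(G)\sm X_0)\le3\omega\beta n/\eps$.

Let $Y$ be the set of vertices outside $X_0$ of weight at least $1/\omega$. Then $|Y|\le3\omega^2\beta n/\eps\le\gamma k/2$. By~\eqref{eq:edge}, every edge of $G'$ meets $X_0\cup Y$. Hence each vertex of $U\sm(X_0\cup Y)$ has at least $\tau k-1-\beta n-|Y|\ge(\tau-\gamma)k$ neighbors in $X_0$.
\end{proof}

\section{Proof of Theorems~\ref{thm:DE} and~\ref{thm:TK}}\label{sec:proof}

We prove the two theorems together. For Theorem~\ref{thm:TK}, which we call the \emph{subdivision setting}, let $\F$ be the family of subdivisions of $K_t$. By Lemma~\ref{lem:par}(e), we then have $d=\tau k+\rho-1$ and $t^2-4t+9=\tau+2\sigma$. Also $|G|\ge h+\ell\ge d+2\ell$, so
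\[
|G|-\ell\ge(|G|+d)/2\ge(\omega+\eps/2)k.
\]
After decreasing $\eps$, we may therefore assume in both settings that $\eps<1$ and that the set $U$ of vertices that are not low has size at least $(\omega+\eps)k$. Put $n=|G|$. Since $h\ge\ell$, we also have $|U|\ge n/2$.

Fix $N\ge1$ such that $\overline{K_{\tau-1}}\vee NK_{1,\rho}$ contains a member, and put
\[
M=\omega+N(\rho+1),\qquad C=\sigma M,\qquad\kappa=\frac{\eps}{12\omega},\qquad\mu=\frac{\kappa}{4M},\qquad\gamma=\frac{\mu}{10M}.
\]
Let $k$ be sufficiently large, and suppose for a contradiction that $\nu(G)<k$.

Take $X_0$ from Lemma~\ref{lem:stab}, applied with $\gamma^2$ in place of $\gamma$. Let $A_0$ be the set of vertices of $U\sm X_0$ with at least $(\tau-\gamma^2)k$ neighbors in $X_0$. Since $|U|-\omega k\ge\eps|U|/(\omega+\eps)\ge4\kappa n$,
\begin{equation}\label{eq:A0}
|A_0|\ge|U|-(\tau+\gamma^2)k-\gamma^2n\ge\sigma k+3\kappa n.
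\end{equation}
Let $X_1$ be the set of vertices of $X_0$ that miss at most $\gamma n$ vertices of $A_0$, and put $s=\tau k-|X_1|$. Each vertex of $A_0$ misses at most $2\gamma^2k$ vertices of $X_0$, so $|X_0\sm X_1|\le2\gamma k$. Hence
\begin{equation}\label{eq:s}
s\le3\gamma k\qquad\text{and}\qquad|U\sm(A_0\cup X_1)|\le3\gamma n.
\end{equation}

Call a member \emph{cheap} if it has at most $\tau-1$ vertices in $X_1$ and at most $M$ vertices in $A_0$. Each cheap member makes up for one of the $s$ vertices that $X_1$ lacks.

\begin{fact}\label{f:s}
$s\ge1$, and $G$ does not contain $s$ disjoint cheap members.
\end{fact}

\begin{proof}
Otherwise take $s'=\max\{s,0\}$ disjoint cheap members. They leave at least $\tau(k-s')$ vertices of $X_1$ unused, and from these we form $k-s'$ disjoint $\tau$-sets. By~\eqref{eq:A0} and~\eqref{eq:s}, each of these sets has at least $|A_0|-\tau\gamma n-Ms'\ge\sigma k$ unused common neighbors in $A_0$. So the sets extend greedily to disjoint copies of $K_{\tau,\sigma}$, and $\nu(G)\ge k$.
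\end{proof}

Let $X_2$ be the set of vertices outside $X_1$ with at least $\mu n$ neighbors in $A_0$. Put
\[
X=X_1\cup X_2\qquad\text{and}\qquad j=\tau k-|X|=s-|X_2|.
\]

\begin{fact}\label{f:j}
$j\ge1$, and $G-X_2$ does not contain $j$ disjoint cheap members.
\end{fact}

\begin{proof}
Otherwise take $j'=\max\{j,0\}$ disjoint cheap members in $G-X_2$, and reserve $s-j'$ vertices of $X_2$. Extend each reserved vertex in turn to a copy of $K_{\tau,\sigma}$, using $\tau-1$ new vertices of $X_1$ and $\sigma$ new common neighbors in $A_0$. This is possible: altogether we use at most $\tau s\le|X_1|$ vertices of $X_1$ and at most $Ms$ vertices of $A_0$, while each $\tau$-set so formed has at least $\mu n-\tau\gamma n>Ms$ common neighbors in $A_0$. We obtain $s$ disjoint cheap members, contrary to Fact~\ref{f:s}.
\end{proof}

Let $\mathcal P$ be a maximal set of disjoint cheap members in $G-X_2$, each of order at most $M$. By Fact~\ref{f:j}, $|\mathcal P|\le j-1$. Let $Z$ be the set of their vertices outside $X$, and put $B=G-X-Z$. Then
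\begin{equation}\label{eq:Z}
|Z|\le M(j-1)\qquad\text{and}\qquad|A_0\sm V(B)|\le|X_2|+|Z|\le Ms\le3M\gamma n.
\end{equation}
Let $T$ be the set of vertices of $B$ that miss at most $k/(2M)$ vertices of $X_1$. Note that $A_0\cap V(B)\subseteq T$. Any $M$ or fewer vertices of $T$ have at least $|X_1|-k/2\ge\tau s$ common neighbors in $X_1$. At least $\tau-1$ of these are not used by $\mathcal P$; we call the unused ones \emph{free}.

\begin{fact}\label{f:B}
The following statements hold.
\begin{enumerate}[(i)]
\item Every vertex of $B$ has at most $\sigma-1$ neighbors in $T$.
\item At most $C$ vertices of $T$ have $\rho$ or more neighbors in $T$.
\item If $j=1$, then $B-T$ contains no member.
\item In the subdivision setting, no path of length at most $2$ in $B$ joins two distinct vertices of $T$. If moreover $j=1$, then no path in $B$ does so.
\end{enumerate}
\end{fact}

\begin{proof}
For (i), suppose $v\in V(B)$ has $\sigma$ neighbors in $T$. These, together with $v$ and $\tau-1$ of their free common neighbors, span a copy of $K_{\tau,\sigma}$. It contains a cheap member of order at most $M$, contrary to the maximality of $\mathcal P$.

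In the same way, the choice of $N$ shows that $B[T]$ has no $N$ disjoint copies of $K_{1,\rho}$. So a maximal set of disjoint copies covers at most $M$ vertices. Every vertex of degree at least $\rho$ in $B[T]$ is covered or adjacent to a covered vertex. By (i) there are at most $\sigma M=C$ such vertices, which proves (ii).

A member in $B-T$ avoids $X\cup A_0$ and so is cheap. Thus (iii) follows from Fact~\ref{f:j}.

For (iv), let $P$ be a shortest path in $B$ that joins two distinct vertices of $T$. Its inner vertices are not in $T$, and hence not in $A_0$. As branch vertices take the two ends of $P$ and $t-2=\tau-1$ of their free common neighbors. By~\eqref{eq:A0} and~\eqref{eq:Z}, any two vertices of $X_1$ have at least $\kappa n$ common neighbors in $A_0\cap V(B)$. So we can join the branch vertices in $X_1$ pairwise through $\binom{t-2}2$ new vertices of $A_0\cap V(B)$. This gives a subdivision of $K_t$ in $G-X_2$ that is disjoint from the members in $\mathcal P$ and has at most $\sigma$ vertices in $A_0$. It is cheap, so $j\ne1$ by Fact~\ref{f:j}. If $P$ has length at most $2$, then the subdivision has order at most $\omega\le M$, contrary to the maximality of $\mathcal P$.
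\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:DE} and~\ref{thm:TK}]
Let $\lambda=1$ in the subdivision setting, and $\lambda=\sigma-1$ otherwise. By Fact~\ref{f:B}, every vertex of $B$ has at most $\lambda$ neighbors in $T$. By hypothesis, $h\ge\lambda\ell+d$.

\medskip
\noindent\emph{Case 1:} $j\ge2$. Each vertex of $Z$ has fewer than $\mu n$ neighbors in $A_0$. So by~\eqref{eq:Z}, at most $M\mu n$ vertices of $A_0$ have $j-1$ or more neighbors in $Z$. Let $A$ be the set of vertices of $A_0\cap V(B)$ that have at most $j-2$ neighbors in $Z$ and at most $\rho-1$ neighbors in $T$. By~\eqref{eq:Z} and Fact~\ref{f:B}(ii),
\begin{equation}\label{eq:A}
|A_0\sm A|\le3M\gamma n+M\mu n+C\le\kappa n/2.
\end{equation}

Since $|X|=d-\rho+1-j$, every vertex of $U$ has at least $\rho+j-2$ neighbors outside $X$, and every high vertex has at least $\rho+j-1$. So every vertex of $A$ has a neighbor in $B-T$, and every high vertex of $A$ has two. By~\eqref{eq:s}, $|B-T|\le\ell+3\gamma n$. Counting the edges between $A$ and $B-T$ gives
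\[
|A|+|A\cap H|\le\lambda(\ell+3\gamma n).
\]
On the other hand, $|X_1|<d$, so~\eqref{eq:s} and~\eqref{eq:A} give
\[
|A\cap H|\ge h-|X_1|-3\gamma n-\kappa n/2\ge\lambda\ell-3\gamma n-\kappa n/2.
\]
Hence $|A|\le3(\lambda+1)\gamma n+\kappa n/2<\kappa n$. But $|A|\ge2\kappa n$ by~\eqref{eq:A0} and~\eqref{eq:A}, a contradiction.

\medskip
\noindent\emph{Case 2:} $j=1$. Now $B=G-X$ and $|X|=d-\rho$. Let $Y$ be the set of vertices of $B-T$ that are not low. A vertex of $Y$ has degree at least $d-1\ge|X|$ and misses more than $k/(2M)$ vertices of $X$. So it has more than $k/(2M)$ neighbors in $B$. By Fact~\ref{f:B}(i), and since $k$ is large, at least $4\sigma D$ of them are in $B-T$.

For a component $Q$ of $B$, let $y_Q=|Y\cap V(Q)|$, and let $h_Q$ and $\ell_Q$ be the numbers of high and low vertices in $Q$. By Fact~\ref{f:B}(iii) and~\eqref{eq:D},
\[
2\sigma Dy_Q\le\|Q-T\|\le D(y_Q+\ell_Q).
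\]
It follows that
\begin{equation}\label{eq:Q}
\sigma y_Q\le\ell_Q,
\end{equation}
and summing over the components gives $\sigma|Y|\le\ell$.

Every high vertex of $T$ has at least $\rho$ neighbors in $B$. By Fact~\ref{f:B}(ii), all but at most $C$ of these high vertices have a neighbor in $B-T$. So Fact~\ref{f:B}(i) yields
\[
h\le|X|+|Y|+C+(\sigma-1)(|Y|+\ell)\le d-1+C+\sigma\ell.
\]
This contradicts the hypothesis of Theorem~\ref{thm:DE}.

It remains to treat the subdivision setting, where $\rho=1$ and $\sigma\ge2$. We claim that $h_Q\le\ell_Q$ for every component $Q$ of $B$. By Fact~\ref{f:B}(iv), $Q$ has at most one vertex in $T$, so $h_Q\le y_Q+1$. If $y_Q\ge1$, then $h_Q\le2y_Q\le\ell_Q$ by~\eqref{eq:Q}. If $y_Q=0$ and $h_Q=1$, then the high vertex of $Q$ is in $T$, and it has a neighbor in $Q$ because $|X|=d-1$. This neighbor is in neither $T$ nor $Y$, so it is low. The claim follows. Hence $h-\ell\le|X|=d-1$, which contradicts the hypothesis of Theorem~\ref{thm:TK}.
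\end{proof}

\section{Proofs of the remaining results}\label{sec:rest}

Theorem~\ref{thm:min} follows from Theorem~\ref{thm:DE}, since its hypotheses give $\ell=0$ and, for large $k$, $h=|G|\ge d+C$. Corollary~\ref{cor:cyc} follows from Theorem~\ref{thm:min}, the examples after it, and parts (c) and (d) of Lemma~\ref{lem:par}.

\begin{proof}[Proof of Corollary~\ref{cor:part}]
By Theorem~\ref{thm:min} and Lemma~\ref{lem:par}, there are disjoint sets $V_1,\dots,V_k$ that induce graphs of the required kind. We extend them to a partition by the usual arguments for two parts; see~\cite{St,To}. Choose the sets so that their union is maximal, and suppose that the set $R_0$ of remaining vertices is not empty.

In (a), each vertex of $R_0$ has at most $r-1$ neighbors in each $V_i$. So it has at least $rk-(k-1)(r-1)\ge r$ neighbors in $V_k\cup R_0$. Thus we can add $R_0$ to $V_k$, a contradiction.

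In (b), we define nonempty sets $R_0\supseteq R_1\supseteq\dots\supseteq R_k$. By maximality, $G[V_i\cup R_{i-1}]$ is not $r$-connected, so it has a separating set $S_i$ with $|S_i|\le r-1$. Since $G[V_i\sm S_i]$ is connected, some component of $G[V_i\cup R_{i-1}]-S_i$ has its vertex set $R_i$ inside $R_{i-1}$. Every neighbor of $R_k$ in $V_i\cup(R_{i-1}\sm R_i)$ lies in $S_i$. So $S_1\cup\dots\cup S_k$ separates $R_k$ from $V_1\sm S_1$. This set has at most $k(r-1)$ vertices, contrary to the connectivity of $G$.
\end{proof}

For the last proof we need the Hajnal--Szemer\'edi Theorem~\cite{HSz}: a graph of maximum degree less than $q$ has a proper $q$-coloring whose classes differ in size by at most one.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Put $n=|G|$, $m=n-d$ and $k=\nu(K(n,d))$. A complete multipartite graph of minimum degree at least $2\sigma$ contains $K_{\sigma,\sigma}$. Indeed, take a minimal union of parts that has at least $\sigma$ vertices; each of its vertices has fewer than $\sigma$ neighbors inside it. Deleting copies of $K_{\sigma,\sigma}$ one at a time, we get
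\begin{equation}\label{eq:k}
k\ge\lfloor d/(2\sigma)\rfloor.
\end{equation}
In particular, $k$ is large when $d_0$ is large.

\medskip
\noindent\emph{Case 1:} $n\ge2\omega d$. Then $K(n,d)=K_{d,n-d}$, so $d\ge\tau k$ and $n\ge2\omega k$. Theorem~\ref{thm:min}, applied with $k-\rho$ in place of $k$, gives $\nu(G)\ge k-\rho\ge(1-\eps)k$.

\medskip
\noindent\emph{Case 2:} $n<2\omega d$. Let $f$ be the least order of a graph in $\F$. If $m\le n/f$, then $\overline G$ has maximum degree less than $\lfloor n/f\rfloor$. By the Hajnal--Szemer\'edi Theorem, $G$ then has $\lfloor n/f\rfloor\ge k$ disjoint copies of $K_f$. So assume $m>n/f$, which means that $K(n,d)$ has at most $f$ parts.

Apply Lemma~\ref{lem:weights} with a small $\beta$, and put $g=\lceil f\beta n\rceil$. List the vertices of $G$ as $v_1,\dots,v_n$ in order of nondecreasing weight. Let $z_i=y(v_i)$ for $i\le n$, and $z_i=1$ for $i>n$. For $i=1,\dots,f$ in turn, and as long as possible, let $u_i$ be the first vertex in the list that is adjacent in $G'$ to $u_1,\dots,u_{i-1}$. Each chosen vertex rules out at most $m+\beta n$ vertices, including itself. So whenever $(i-1)m+g+1\le n$, the vertex $u_i$ exists and has index at most $(i-1)m+g+1$.

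Give each vertex in the $i$th part of $K(n,d)$ the weight $y(u_i)$ if $u_i$ exists, and the weight $1$ otherwise. In both cases this weight is at most $z_{(i-1)m+g+1}$. So the total weight of $K(n,d)$ is at most
\[
z_{g+1}+\dots+z_{g+n}\le y(V(G))+g.
\]
By Lemma~\ref{lem:weights}(c), every member in $K(n,d)$ of order at most $1/\beta$ has weight at least $1$. At most $\beta n$ disjoint members have larger order. Hence, by Lemma~\ref{lem:weights}(b),
\[
k\le y(V(G))+g+\beta n\le\nu(G)+(f+3)\beta n.
\]
By~\eqref{eq:k} we have $n\le8\sigma\omega k$, so the last term is at most $\eps k$ when $\beta$ is small enough.
\end{proof}

\end{document}
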